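\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{note}{Note}[section]
\newcommand{\br}{\boldsymbol r}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Quantum recurrences and double-slit interference in billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the experiment of Casati and Prosen, in which a wave packet leaks out of a billiard through two slits. Fonte and Zerbo showed that a mirror symmetry of the set-up gives perfect fringes, and suggested that in its absence the fringes are governed by the recurrences of the packet. We prove a converse of the first statement and a quantitative form of the second. For slits of any width, the waves at the two slits coincide during some time interval only if the billiard and the initial state are both symmetric. In the small-slit theory, the squared visibility, averaged over the positions of the slits, lies between $cP$ and $C_\varepsilon P^{1-\varepsilon}$, where $P$ is the mean return probability of the packet. This holds in every billiard, uniformly in the energy and in the duration of the experiment, once both are large. We then bound $P$ by the fraction of time that the classical rays spend in their initial direction. It follows, without any random-wave hypothesis, that the mean visibility tends to zero in the chaotic billiard of Casati and Prosen and stays bounded below in their regular one. It also tends to zero in an integrable circular sector.
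\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{CP}, Casati and Prosen followed numerically a Gaussian wave packet that escapes, through two narrow slits on a cathetus, from the following billiards:
\begin{itemize}
\item[$B_1$)] an isosceles right triangle, which is integrable;
\item[$B_2$)] the same triangle with its hypotenuse bent inwards into a circular arc, which is chaotic.
\end{itemize}
The time-integrated current showed fringes for $B_1$ and none for $B_2$. To account for this, they expressed the visibility for small slits through a correlation function of the normal derivatives of the eigenfunctions. They evaluated this function for $B_1$, and for $B_2$ they appealed to Berry's random-wave conjecture \cite{Berry}. Jacquod \cite{Jac} then estimated the fringes for wide openings by a semiclassical pairing of trajectories, and warned that $B_1$ need not be typical of regular billiards. Further simulations were made by Levnaji\'c and Prosen \cite{LP}, and laboratory experiments used water waves \cite{Tang} and microwaves \cite{Bit}. The latter revealed a strong dependence on the symmetry of the set-up and on the initial direction.

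Fonte and Zerbo \cite{FZ} singled out a symmetry condition ($SC$): the billiard and the initial state are both invariant under the reflection that exchanges the slits. They proved that the $SC$ is equivalent to the symmetry of the whole wave function at all times, so that it gives perfect fringes even in a chaotic billiard. Without the $SC$, their simulations gave visibilities between $0$ and $91\%$. They explained these qualitatively by an initial interference pattern that the recurrences of the packet reinforce, and left a quantitative treatment open. As far as we know, no inequality between fringes and recurrences has been established, and the disappearance of the fringes has not been proved for any chaotic billiard.

Here we supply both. Our main result, Theorem~\ref{law}, says that in any billiard the mean visibility is small if and only if the mean return probability is small. Theorem~\ref{rays} gives a classical criterion for the latter. Together they prove the dichotomy between $B_1$ and $B_2$, for times that may exceed the Ehrenfest time by any amount, and show that it is not a dichotomy between integrability and chaos. These results concern the small-slit theory of Ref.~\cite{CP}, in which the leak does not alter the wave inside. Our result on the $SC$ involves no such approximation.

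Section II defines the experiment. In Sec.~III we show that the $SC$ is necessary for the absence of dephasing. Section IV relates the fringes to the recurrences, and Sec.~V relates the recurrences to the classical rays.

\section{Description of the experiment}

We set $\hbar=m=1$. A billiard $B$ is a bounded connected planar domain with piecewise smooth Lipschitz boundary, in the sense of Ref.~\cite{ZZ}; thus corners are allowed but cusps are not. The outer normal is $\bn$, the Hamiltonian is $H=-\frac12\triangle$ with Dirichlet conditions, and scalar products are antilinear in the first entry. The initial state is
\begin{equation}\label{packet}
\psi_0(\br)=\phi(\br)\,e^{ik\be\cdot\br},\qquad |\be|=1,\quad k\ge1 .
\end{equation}
The envelope $\phi\in C_0^\infty(B)$ is normalized and independent of $k$. A Gaussian with smoothly cut tails is an example.

We measure time by the path length $s=kt$ and drop a global phase, so that the wave in the closed billiard is
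\[
\psi_s=e^{-isA}\psi_0,\qquad A=(H-k^2/2)/k .
\]
On states of the form (\ref{packet}), $A$ acts on the envelope as $-i\be\cdot\nabla-\triangle/2k$. Hence
\begin{equation}\label{moments}
\|A^m\psi_0\|\le\beta_m,\qquad m=1,2,\dots,
\end{equation}
with $\beta_m$ independent of $k$ and $\be$. We write $\beta=\beta_1$.

Let $N=k^{-1}\partial_n$ be the scaled normal derivative on the wall, and let $g_s=N\psi_s$. For an experiment of duration $L/k$ and smooth points $a,b$ of the wall, put
\begin{equation}\label{J}
J(a,b)=\frac1L\int_0^L g_s(a)\,\overline{g_s(b)}\,ds,\qquad I(a)=J(a,a).
\end{equation}
We allow $L=\infty$, meaning the limit of (\ref{J}). If the spectrum is simple, with real eigenfunctions $u_j$, this limit is $\sum_j|\langle u_j,\psi_0\rangle|^2\,Nu_j(a)\,Nu_j(b)$. Up to normalization, this is the correlation function of Casati and Prosen.

A slit of width $w_a\ll1/k$ at $a$ radiates as a dipole of strength proportional to $w_a^2g_s(a)$ \cite{Ray}. For two slits at distance $d$ on a straight wall, the central fringes in the far field are therefore given by
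\begin{equation}\label{pattern}
\mathcal I(\theta)\propto\cos^2\theta\left\{w_a^4I(a)+w_b^4I(b)+2w_a^2w_b^2\re\big[J(a,b)e^{ikd\sin\theta}\big]\right\}.
\end{equation}
For other positions only the geometrical factors change, provided that the two beams are recombined with equal paths. This is the first-order theory of Ref.~\cite{CP}, and in Secs.~IV and V we take it as the definition of the experiment. The visibility $(\mathcal I_{\max}-\mathcal I_{\min})/(\mathcal I_{\max}+\mathcal I_{\min})$ of (\ref{pattern}) is at most
\[
V(a,b)=\frac{|J(a,b)|}{\sqrt{I(a)I(b)}},
\]
with equality when the two slits emit equally. We put $V=0$ if a slit is dark.

Under the $SC$ one has $V=1$ for mirror positions, whatever the dynamics. A general law must therefore involve an average over the positions. We let both slits range over a part $\Sigma$ of the wall and weight each position by the intensity it receives. This gives the \emph{mean visibility} $\mathcal V$:
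\begin{equation}\label{meanV}
\mathcal V^2=\frac{\iint_{\Sigma\times\Sigma}V(a,b)^2I(a)I(b)\,da\,db}{\big(\int_\Sigma I\big)^2}
=\frac{\|J\|_\Sigma^2}{\big(\int_\Sigma I\big)^2},
\end{equation}
where $\|J\|_\Sigma$ is the norm of $J$ in $L^2(\Sigma\times\Sigma)$. In optics this quantity is known as the overall degree of coherence \cite{Bas}.

We call $\Sigma$ \emph{admissible} if, for some point $\br_0$,
\begin{equation}\label{adm}
(\br-\br_0)\cdot\bn\le0\quad\text{on }\partial B\setminus\Sigma .
\end{equation}
This is the multiplier condition of control theory \cite{Lions}. The whole wall is always admissible. Moreover, (\ref{adm}) holds on every segment ending at $\br_0$. It also holds on every circular arc that is bent inwards and ends at $\br_0$, because there $\bn$ points to the center of a circle through $\br_0$. So each side of a triangle is admissible, and so is the cathetus of $B_2$ that carries the slits.

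\section{The role of the mirror symmetry}

In this section we treat the exact problem with slits of finite width. Let $B$ lie in $y<0$ and have a straight base on $y=0$. Let $S$ consist of two open intervals of the base, exchanged by $x\to-x$. A star will denote this reflection. The particle moves in
\[
\Omega=B\cup S\cup\{y>0\}
\]
with hard walls, and $\Psi(t)=e^{-itH_\Omega}\psi_0$, where $\psi_0$ is now any nonzero function in $C_0^\infty(B)$. The $SC$ reads $B=B^*$, $\psi_0=\psi_0^*$.

The proposition of Ref.~\cite{FZ} does not exclude that an asymmetric wave inside the billiard looks symmetric at the slits, which is all that the screen can detect. We now exclude this, by adapting Schiffer's argument from inverse scattering \cite{CK}.

\begin{proposition}\label{rigid}
The equality $\Psi(x,0;t)=\Psi(-x,0;t)$ holds on $S$, for all $t$ in some open interval, if and only if the $SC$ is satisfied.
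\end{proposition}

\pf The $SC$ makes $\Psi$ even, as in Ref.~\cite{FZ}. For the converse we use three standard facts.
\begin{itemize}
\item[(i)] Functions in the domain of $H_\Omega$ are continuous on $\overline\Omega$ and vanish on $\partial\Omega$, since every boundary point is regular \cite{GT}.
\item[(ii)] Let $O$ be open and connected. A solution of the free Schr\"odinger equation in $O\times\mathbb R$ that vanishes on $O'\times\mathbb R$, for a nonempty open $O'\subset O$, vanishes identically. This is Holmgren's theorem (\cite{Hor}, Sec.~8.6).
\item[(iii)] $H_\Omega$ has no eigenvalues. Indeed, an eigenfunction would have positive energy, and the odd extension of its part in $y>0$ would be a square integrable solution of the Helmholtz equation outside a disk. It would vanish there by Rellich's lemma \cite{CK}, and then in $\Omega$ by analyticity.
\end{itemize}

Put $u=\Psi-\Psi^*$. Since $H_\Omega\ge0$, the value of $u$ at a point of $S$ is analytic for $\operatorname{Im}t<0$ and continuous up to the real axis. It vanishes on an interval, hence for all real $t$. In the half-plane $y>0$, $u$ thus has zero boundary values and zero initial value, and conservation of the norm gives $u=0$ there. By (ii), $u=0$ in the component $\Omega_0$ of $\Omega\cap\Omega^*$ that contains the half-plane.

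Each point of $\partial\Omega_0$ belongs to $\partial\Omega$ or to $\partial\Omega^*$. At such a point $\Psi=\Psi^*$ by continuity, and one of the two vanishes by (i). Therefore $\Psi$ vanishes on the boundary of the open set $U=\Omega\setminus\overline{\Omega_0}\subset B$, and its restriction to $U$ belongs to $H_0^1(U)$.

Suppose that $U$ is not empty. Let $v$ be a Dirichlet eigenfunction of $U$ with energy $E$, extended by zero. Then
\[
i\frac{d}{dt}\langle v,\Psi\rangle=\frac12\int_U\nabla\bar v\cdot\nabla\Psi=E\langle v,\Psi\rangle ,
\]
so that $\langle v,\Psi(t)\rangle=e^{-iEt}\langle v,\psi_0\rangle$. The left-hand side is the Fourier transform of a spectral measure that has no atoms, by (iii). Hence it is zero. The functions $v$ are complete in $L^2(U)$, so $\Psi=0$ on $U\times\mathbb R$. Now (ii) gives $\psi_0=0$, a contradiction.

Thus $\Omega\subset\overline{\Omega^*}$, and so $B\subset\overline{B^*}$. Reflecting, we find that $B$ and $B^*$ have the same closure. Being Lipschitz domains, they are equal. Finally $\Omega_0=\Omega$, and $u=0$ at $t=0$ means $\psi_0=\psi_0^*$. \eop

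\section{The role of the recurrences}

Proposition~\ref{rigid} says that the waves at the slits differ whenever the $SC$ fails, but not by how much. To answer this question we measure the recurrences by the \emph{mean return probability}
\begin{equation}\label{P}
P=P_L=\frac1{L^2}\int_0^L\!\!\int_0^L|\langle\psi_s,\psi_{s'}\rangle|^2\,ds\,ds'
=\frac2L\int_0^L\Big(1-\frac sL\Big)|\langle\psi_0,\psi_s\rangle|^2\,ds .
\end{equation}
Equivalently, $P=\tr\rho^2$ with $\rho=L^{-1}\int_0^L|\psi_s\rangle\langle\psi_s|\,ds$. For $L=\infty$ it is the inverse participation ratio of the packet, a familiar measure of localization \cite{Hel}. If $\mu$ is the spectral measure of $A$ in the state $\psi_0$, then
\begin{equation}\label{Pspec}
P=\iint F(\omega-\omega')\,d\mu(\omega)\,d\mu(\omega'),\qquad
F(\omega)=\Big[\frac{\sin(L\omega/2)}{L\omega/2}\Big]^2 .
\end{equation}
In particular $P_L\ge P_\infty=\sum_\omega\mu(\{\omega\})^2$.

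The intuition of Ref.~\cite{FZ} is that a wave which keeps returning to the same state keeps laying down the same fringes. The next theorem makes this precise, and shows that there is no other way of producing fringes on average.

\begin{theorem}\label{law}
Let $B$ be any billiard, $\Sigma$ an admissible part of its wall, and $0<\varepsilon<1$. There are positive constants $c,C_\varepsilon,k_0,L_0$, depending only on $B,\Sigma,\phi$ (and $C_\varepsilon$ on $\varepsilon$), such that
\begin{equation}\label{main}
c\,P\le\mathcal V^2\le C_\varepsilon P^{1-\varepsilon}
\end{equation}
for every direction $\be$, every $k\ge k_0$ and every $L_0\le L\le\infty$. In the same range $\int_\Sigma I\ge c$, and for every fixed position $a$ of the first slit
\begin{equation}\label{oneslit}
\int_{\partial B}V(a,b)^2I(b)\,db\le C_\varepsilon P^{(1-\varepsilon)/2}.
\end{equation}
\end{theorem}

\pf We take $L$ finite. The case $L=\infty$ follows by passing to the limit, since the eigenfunction expansion of $g_s$ converges rapidly.

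\emph{Step 1: Rellich's identity.} Let $\bX$ be a smooth real vector field. Apply the divergence theorem to $2\re(\bX\cdot\nabla\bar v\,\nabla v)-\bX(|\nabla v|^2-k^2|v|^2)$, and use $\triangle+k^2=-2kA$. This gives \cite{Rel}
\begin{equation}\label{rellich}
\int_{\partial B}\bX\cdot\bn\,|\partial_nv|^2=-4k\re\langle\bX\cdot\nabla v,Av\rangle
+\int_B\Big[2\re\sum_{i,j}\partial_iX_j\,\partial_iv\,\partial_j\bar v-(\nabla\cdot\bX)\big(|\nabla v|^2-k^2|v|^2\big)\Big].
\end{equation}
For finite sums of eigenfunctions this computation is valid in spite of the corners, and there is a smooth field with $\bX\cdot\bn\ge1$ on the wall (\cite{BH}, Sec.~2). From $\|\nabla v\|^2=k^2\|v\|^2+2k\langle v,Av\rangle$ we get
\begin{equation}\label{grad}
\|\nabla v\|\le k\|v\|+\|Av\| .
\end{equation}
With that field, (\ref{rellich}) and (\ref{grad}) yield
\begin{equation}\label{trace}
\|Nv\|_{L^2(\partial B)}^2\le K\|Gv\|^2,\qquad G=(1+A^2)^{1/2},
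\end{equation}
where $K$ depends only on $B$. This is essentially the spectral-window estimate of Barnett and Hassell \cite{BH}. By density, (\ref{rellich}) and (\ref{trace}) hold on the whole domain of $H$. In particular,
\begin{equation}\label{Iup}
\int_{\partial B}I\le K(1+\beta^2).
\end{equation}

\emph{Step 2: upper bound for $J$.} Regard $J$ as an integral operator on $L^2(\partial B)$. Then $J=(NG^{-1})\tilde\rho\,(NG^{-1})^\dagger$, where $\tilde\rho$ is defined like $\rho$ with $G\psi_0$ in place of $\psi_0$. Taking Hilbert--Schmidt norms and using (\ref{trace}), we obtain
\[
\|J\|_{\partial B}^2\le K^2\tr\tilde\rho^{\,2}
=K^2\iint F(\omega-\omega')(1+\omega^2)(1+\omega'^2)\,d\mu\,d\mu' .
\]
We apply H\"older's inequality with respect to the measure $F\,d\mu\,d\mu'$, whose mass is $P$. Since $F\le1$,
\begin{equation}\label{Jup}
\|J\|_{\partial B}^2\le K^2P^{1-\varepsilon}\Big[\int(1+\omega^2)^{1/\varepsilon}d\mu\Big]^{2\varepsilon}.
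\end{equation}
The last factor is bounded by (\ref{moments}).

For $\xi\in L^2(\partial B)$, the Cauchy--Schwarz inequality in $s$ gives
\[
\Big|\int_{\partial B} J(a,b)\xi(b)\,db\Big|^2\le I(a)\,\langle\xi,J\xi\rangle\le I(a)\,\|J\|_{\partial B}\,\|\xi\|^2 .
\]
Thus $\int|J(a,b)|^2db\le I(a)\|J\|_{\partial B}$, and (\ref{oneslit}) follows from (\ref{Jup}).

\emph{Step 3: lower bound for $J$.} Put the origin at the point $\br_0$ of (\ref{adm}), and let $R=\max_{\overline B}|\br|$. The operator $D=-ik^{-1}(\br\cdot\nabla+1)$ is symmetric on $H_0^1(B)$. Since $\re\langle v,\br\cdot\nabla v\rangle=-\|v\|^2$, we have $\|Dv\|\le R\|\nabla v\|/k$. By (\ref{grad}),
\begin{equation}\label{Dbound}
\|D\psi_s\|\le2R\qquad\text{for }k\ge\beta .
\end{equation}
Taking $\bX=\br$ in (\ref{rellich}) and polarizing, we get
\[
\int_{\partial B}\br\cdot\bn\;\overline{Nv}\,Nv'=2\langle v,v'\rangle+\frac4k\langle v,Av'\rangle+2i\big(\langle Dv,Av'\rangle-\langle Av,Dv'\rangle\big).
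\]
For $v=\psi_s$ and $v'=\psi_{s'}$ the last term is a derivative, so that
\begin{equation}\label{two}
\int_{\partial B}\br\cdot\bn\;\bar g_s\,g_{s'}=2\langle\psi_s,\psi_{s'}\rangle+\frac4k\langle\psi_s,A\psi_{s'}\rangle-2(\partial_s+\partial_{s'})\langle\psi_s,D\psi_{s'}\rangle .
\end{equation}
Multiply (\ref{two}) by the return amplitude $\langle\psi_{s'},\psi_s\rangle$ and average over $0\le s,s'\le L$. Call the result $Q$. We estimate it from each side of the identity.

The left-hand side gives $Q=\int_{\partial B}(\br\cdot\bn)\,h$, where
\[
h(q)=\Big\|\frac1L\int_0^L\overline{g_s(q)}\,\psi_s\,ds\Big\|^2\ge0 .
\]
Because $h$ is nonnegative, (\ref{adm}) allows us to discard the wall outside $\Sigma$:
\begin{equation}\label{Qup}
Q\le R\int_\Sigma h=\frac R{L^2}\iint\langle\psi_{s'},\psi_s\rangle\,\langle g_s,g_{s'}\rangle_{L^2(\Sigma)}\,ds\,ds'\le R\sqrt P\,\|J\|_\Sigma .
\end{equation}
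The last step uses Cauchy--Schwarz and the identity $L^{-2}\iint|\langle g_s,g_{s'}\rangle_{L^2(\Sigma)}|^2\,ds\,ds'=\|J\|_\Sigma^2$.

On the right-hand side of (\ref{two}), the first term contributes $2P$. The second contributes the average over $s'$ of $(4/k)\langle\psi_{s'},\rho A\psi_{s'}\rangle$. Since $\|\rho\|\le\sqrt P$, its modulus is at most $4\beta\sqrt P/k$. For the third, note that $\partial_s+\partial_{s'}$ annihilates $\langle\psi_{s'},\psi_s\rangle$. The integral therefore reduces to the four sides of the square. Each side gives $(2/L)\langle\psi_\sigma,\rho D\psi_\sigma\rangle$ with $\sigma=0$ or $L$, up to sign and complex conjugation. By (\ref{Dbound}), its modulus is at most $4R\sqrt P/L$. Comparing with (\ref{Qup}), we conclude that
\begin{equation}\label{Jlow}
R\,\|J\|_\Sigma\ge2\sqrt P-\frac{4\beta}k-\frac{16R}L .
\end{equation}
Averaging (\ref{two}) along $s=s'$ gives in the same way
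\begin{equation}\label{Ilow}
R\int_\Sigma I\ge2-\frac{4\beta}k-\frac{8R}L .
\end{equation}

\emph{Step 4: the error terms.} We have $|\langle\psi_0,\psi_s\rangle|\ge1-\beta s$. Keeping only $s\le1/(2\beta)$ in (\ref{P}), we find
\begin{equation}\label{PL}
P\ge\frac1{8\beta L}\qquad\text{for }L\ge1/\beta .
\end{equation}
Next, $\mu([-2\beta,2\beta])\ge3/4$ by Chebyshev's inequality. The number $n_k$ of eigenvalues of $H$ within $2\beta k$ of $k^2/2$ is $o(k^2)$, by the leading term of Weyl's law. Hence $P\ge P_\infty\ge9/(16n_k)$, which is much larger than $k^{-2}$.

It follows that, for $k\ge k_0$ and $L\ge L_0$, each error term in (\ref{Jlow}) is at most $\sqrt P/2\le1/2$. Thus $R\|J\|_\Sigma\ge\sqrt P$ and $R\int_\Sigma I\ge1$. Inserting these bounds, (\ref{Iup}) and (\ref{Jup}) in (\ref{meanV}), we obtain (\ref{main}). \eop

\begin{note}\rm
The proof uses nothing about $\psi_0$ except (\ref{moments}). The loss $\varepsilon$ comes only from the tails of the energy distribution. If $\mu$ is supported in a fixed interval, Step 2 gives (\ref{main}) with $\varepsilon=0$, and $\mathcal V^2$ and $P$ have a bounded ratio.
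\end{note}

\section{The role of the classical dynamics}

It remains to decide when $P$ is small. The packet (\ref{packet}) is a beam of parallel rays, and at high energy it can overlap with itself only through rays that are again moving in the direction $\be$. Arguments from the non-recurrence of rays are familiar in the study of the size and of the averages of eigenfunctions \cite{SZ,CGT}, and we follow the same idea.

A ray is \emph{regular} on a time interval if there it avoids the singular points of the wall, is never tangent to the wall, and has finitely many reflections in each bounded subinterval. Let $\be_s(\br)$ be the direction at time $s$ of the ray that starts from $\br$ with direction $\be$, and put
\[
f(\br)=\limsup_{\ell\to\infty}\frac1\ell\,\big|\{s\in[0,\ell]:\be_s(\br)=\be\}\big| .
\]
Below, $\phi$ and $\be$ are fixed. The limit $k,L\to\infty$ is taken with no relation between $k$ and $L$, and $L=\infty$ is allowed.

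We need one published result, the validity of geometrical optics for a fixed time (\cite{DZ}, Appendix A; see also \cite{ZZ}). Let $\phi_1\in C_0^\infty(B)$, and suppose that all the rays leaving $\operatorname{supp}\phi_1$ with direction $\be$ are regular on $[-s,s]$. Then, inside $B$, the semiclassical wave front set of $e^{-isA}(\phi_1e^{ik\be\cdot\br})$, with parameter $1/k$, consists only of positions and directions that these rays have at time $s$. In particular, if none of them then has direction $\be$,
\begin{equation}\label{optics}
\langle\psi_0,e^{-isA}(\phi_1e^{ik\be\cdot\br})\rangle\to0\qquad(k\to\infty).
\end{equation}

\begin{theorem}\label{rays}
Suppose that, for almost every $\br\in\operatorname{supp}\phi$, the ray from $\br$ with direction $\be$ is regular for all times. Then
\[
\limsup_{k,L\to\infty}P\le\int_B|\phi|^2f .
\]
In particular, if $f=0$ almost everywhere on $\operatorname{supp}\phi$, then $\mathcal V\to0$ on every admissible $\Sigma$.
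\end{theorem}

\pf Fix $s>0$. Let $O_s$ be the open set of those $\br$ whose ray is regular on $[-s,s]$ and, at time $s$, lies inside $B$ with $\be_s(\br)\ne\be$. Approximate the restriction of $\phi$ to $O_s$, in $L^2$, by functions $\phi_1\in C_0^\infty(O_s)$. Unitarity and (\ref{optics}) give
\begin{equation}\label{ret}
\limsup_{k\to\infty}|\langle\psi_0,\psi_s\rangle|^2\le\int_{B\setminus O_s}|\phi|^2 .
\end{equation}
For a regular ray, $\br\notin O_s$ means $\be_s(\br)=\be$, except at the countably many reflection times. By (\ref{P}) and the theorems of Fatou and Fubini, for fixed $\ell$,
\[
\limsup_{k\to\infty}P_\ell\le\int_B|\phi|^2f_\ell,\qquad
f_\ell(\br)=\frac2{\ell^2}\int_0^\ell\big|\{s\in[0,\tau]:\be_s(\br)=\be\}\big|\,d\tau .
\]
Clearly $f_\ell\le1$ and $\limsup_{\ell\to\infty}f_\ell\le f$.

To reach long times, cut $[0,L]$ into intervals of length $\ell$ and a shorter remainder. Each full interval contributes to $\rho$ a unitary conjugate of the corresponding operator for $[0,\ell]$, with weight $\ell/L$. The remainder contributes a positive operator of trace at most $\ell/L$. The triangle inequality for the Hilbert--Schmidt norm gives
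\[
\sqrt{P_L}\le\sqrt{P_\ell}+\ell/L\qquad(\ell\le L\le\infty).
\]
Let first $k,L\to\infty$ and then $\ell\to\infty$, using Fatou's lemma again. The last assertion follows from (\ref{main}). \eop

We now apply this criterion. A wall is called dispersing if it is bent inwards with strictly positive curvature.

\begin{proposition}\label{vanish}
On every admissible $\Sigma$, $\mathcal V\to0$ as $k,L\to\infty$ in each of the following cases.
\begin{itemize}
\item[(a)] All walls are straight or dispersing, and almost every ray of the packet meets a dispersing wall. This covers every packet in $B_2$, and all but finitely many directions in a square with a circular scatterer (Sinai billiard).
\item[(b)] The billiard flow is ergodic, and $\be$ lies outside a null set that depends only on $B$.
\item[(c)] $B$ is a circular sector of angle $\pi/4$, and the packet is arbitrary. Here a single radius is admissible.
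\end{itemize}
\end{proposition}

\pf (a) Label the rays by their initial transverse coordinate $\eta$. The rays that share a given finite sequence of regular reflections form countably many intervals of $\eta$, which we call branches. On a branch, the curvature $\kappa$ of the wave front starts from $0$. It becomes $\kappa/(1+\tau\kappa)$ after a flight of length $\tau$. It increases by $2\mathcal K/\cos\alpha$ at a reflection with angle of incidence $\alpha$ on a wall of curvature $\mathcal K\ge0$ \cite{CM}. So $\kappa\ge0$, the rays never focus, and the map from $(\eta,\tau)$ to the position is a local diffeomorphism.

Hence only countably many rays of a branch run into a singular point. Those that next meet a wall tangentially are critical values of $\eta$ on the preimage of that wall, and form a null set by Sard's theorem. Reflections cannot accumulate in such a billiard (\cite{CM}, Sec.~2.4). The same holds backwards in time, so almost every ray is regular.

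After the first dispersing reflection, $\kappa>0$ forever. The angle of the ray is then strictly monotone in $\eta$ on each branch, so the direction equals $\be$ for at most countably many $\eta$. Almost no ray ever recovers its initial direction after that reflection, and $f=0$ almost everywhere.

In $B_2$ the catheti are perpendicular, so a ray meets each of them at most once before it meets the arc. In the Sinai billiard, unfold the unit square to a torus of side $2$. A line of irrational slope is dense in it, and a line of reduced slope $p/q$ passes within $1/\sqrt{p^2+q^2}$ of every point. Only finitely many directions can therefore avoid the scatterer.

(b) Here it is understood, as usual, that almost every ray is regular. By Birkhoff's theorem, almost every ray spends, in each arc of directions with rational end points, a fraction of time equal to the normalized length of the arc. It therefore spends a zero fraction in any single direction. By Fubini's theorem, $f=0$ almost everywhere in $B$ for almost every $\be$.

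(c) Let the sector be $|\br|<1$, with polar angle between $0$ and $\pi/4$. For $\br_0=(\sqrt2,0)$, condition (\ref{adm}) holds on the arc and on the horizontal radius, so the other radius is admissible.

Unfold the sector to the disk by its group of eight symmetries. Let $\vartheta$ be the angle of $\be$, and label a ray by its signed impact parameter $\cos\alpha$, with $0<\alpha<\pi$. Its $n$-th reflection on the circle occurs at the polar angle $\vartheta-\pi/2+(2n-1)\alpha$, and its direction afterwards has the angle $\vartheta+2n\alpha$. Only for countably many $\alpha$ does the ray hit the center or the image of a corner. Likewise, only for countably many $\alpha$ is some direction with $n\ge1$ one of the images of $\be$. So almost every ray is regular, and $f=0$ almost everywhere. \eop

Case (b) requires no exponential instability, since it includes the ergodic polygons \cite{KMS}. Case (c) concerns a separable billiard. We turn now to the opposite behavior. Part (b) below uses the well-known bouncing-ball quasimodes \cite{OH}.

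\begin{proposition}\label{persist}
On every admissible $\Sigma$, and for $k\ge k_0$, $\mathcal V$ is bounded below by a positive constant in each of the following cases.
\begin{itemize}
\item[(a)] $B$ is $B_1$ or a rectangle, the packet is arbitrary, and $L_0\le L\le\infty$. In this case the visibility for slits of equal width is also bounded below, on a set of pairs $(a,b)\in\Sigma\times\Sigma$ whose area is bounded below.
\item[(b)] $B$ contains a rectangle $(x_1,x_2)\times(0,1)$ whose horizontal sides lie on the wall, $\phi$ is supported in it, $\be=(0,1)$, and $L_0\le L\le c'k$ for a suitable $c'>0$.
\end{itemize}
\end{proposition}

\pf (a) The normalized eigenfunctions $u_j$ of a rectangle are products of sines, and those of $B_1$ are antisymmetrized products of sines. Each is a combination, with bounded coefficients, of at most eight plane waves. The wave vectors lie in a fixed lattice $\Lambda$, and each occurs in at most one $u_j$. Let $c_j=\langle u_j,\psi_0\rangle$. The Fourier transform $\hat\phi$ decreases rapidly, so
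\[
\sum_j|c_j|\big(1+k^{-1}\sup|\nabla u_j|\big)\le{\rm const}\sum_{\boldsymbol p\in\Lambda}|\hat\phi(\boldsymbol p-k\be)|\,\big(1+|\boldsymbol p|/k\big)\le M,
\]
with $M$ independent of $k$ and $\be$. Then $1=\sum|c_j|^2\le M\max|c_j|$, whence $P\ge P_\infty\ge M^{-4}$. Now (\ref{main}) applies.

The same sum shows that $|g_s|\le M$, so $|J|$ and $I$ are at most $M^2$. Since $\|J\|_\Sigma$ is bounded below, $|J|$ is bounded below on a set whose area is bounded below. On that set the visibility for equal slits, $2|J(a,b)|/[I(a)+I(b)]$, is at least $|J(a,b)|/M^2$.

(b) Choose a real normalized $\chi\in C_0^\infty(x_1,x_2)$ such that $\Phi(y)=\int\chi\phi\,dx$ is not identically zero. Put $v_n=\sqrt2\,\chi(x)\sin n\pi y$, extended by zero. The numbers $\langle v_n,\psi_0\rangle$ are the sine coefficients of $\Phi e^{iky}$. Their $\ell^2$ norm is $\|\Phi\|$, and their $\ell^1$ norm is bounded uniformly in $k$. As in (a), there is an $n$ with $|\langle v_n,\psi_0\rangle|\ge2\delta$, where $\delta>0$ does not depend on $k$.

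For $\omega_n=(n^2\pi^2-k^2)/2k$ we have $\|(A-\omega_n)v_n\|=\|\chi''\|/2k$. Therefore $|\langle v_n,\psi_s\rangle|\ge\delta$ for $s\le2\delta k/\|\chi''\|$. For $L$ in this range, $\sqrt P\ge\langle v_n,\rho v_n\rangle\ge\delta^2$, and (\ref{main}) applies. \eop

\begin{note}\rm
In $B_2$ every regular ray meets the arc within a length $\ell_0=3\operatorname{diam}B_2$, so the right-hand side of (\ref{ret}) is zero for $s>\ell_0$. Hence $\limsup_kP_L\le2\ell_0/L$. With (\ref{PL}) and (\ref{main}), and after adjusting the constants, we get for every finite $L\ge L_0$
\[
c\,L^{-1}\le\liminf_{k\to\infty}\mathcal V^2\le\limsup_{k\to\infty}\mathcal V^2\le C_\varepsilon L^{-1+\varepsilon}.
\]
Only the initial peak of the return probability survives, and the mean visibility decays like $L^{-1/2}$, up to an arbitrarily small loss in the exponent.
\end{note}

\begin{note}\rm
Chaos has an effect even when the $SC$ holds. Take $B_1$ with the hypotenuse as $\Sigma$, and a symmetric packet. Compare it with the symmetric billiard obtained by bending both catheti slightly inwards into circular arcs. The hypotenuse is admissible in both, and in both $V(a,a^*)=1$ wherever $I(a)>0$.

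With straight sides, the fringes persist on a fixed proportion of all the pairs of slits, by Proposition~\ref{persist}. With bent sides, Proposition~\ref{vanish}(a) and (\ref{oneslit}) give
\[
\sup_a\int_\Sigma V(a,b)^2I(b)\,db\to0,\qquad\text{while}\quad\int_\Sigma I\ge c .
\]
So, wherever the first slit is placed, the positions of the second slit that give visible fringes receive a vanishing share of the intensity, although the mirror position is among them.
\end{note}

\section{Conclusions}

We have obtained three results on the billiard double-slit experiment. First, the $SC$ of Fonte and Zerbo is the only way of making the waves at the two slits coincide, even for a short time. Second, in the small-slit theory their mechanism of recurrences becomes the two-sided law (\ref{main}), which is valid in every billiard. Third, this law proves the effect observed by Casati and Prosen, on average over the slit positions and without Berry's conjecture.

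The law also corrects the usual reading of that effect. The fringes can survive only if the rays keep returning to their initial direction, and integrability does not ensure this. They disappear in an integrable sector, whereas they persist for a bouncing-ball packet in a chaotic billiard over path lengths of order $k$.

The scope of the second and third results should be kept in mind. They hold to first order in the opening of the slits. They do not cover a run in which the slits themselves empty the billiard, as in the simulations of Refs.~\cite{CP,FZ}, because the wave inside then depends on the positions of the slits. They are also asymptotic, and we have no rate in $k$ for Proposition~\ref{vanish}. Both questions remain open here.

\begin{thebibliography}{99}
\bibitem{CP} G. Casati and T. Prosen, Phys. Rev. A {\bf 72}, 032111 (2005); arXiv:nlin/0403038.
\bibitem{Berry} M. V. Berry, J. Phys. A {\bf 10}, 2083 (1977).
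\bibitem{Jac} Ph. Jacquod, Phys. Rev. E {\bf 72}, 056203 (2005); arXiv:cond-mat/0506439.
\bibitem{LP} Z. Levnaji\'c and T. Prosen, Chaos {\bf 20}, 043118 (2010); arXiv:1006.0345.
\bibitem{Tang} Y. Tang {\em et al.}, Phys. Rev. E {\bf 78}, 047201 (2008).
\bibitem{Bit} S. Bittner {\em et al.}, Phys. Rev. E {\bf 84}, 016221 (2011); arXiv:1105.1137.
\bibitem{FZ} G. Fonte and B. Zerbo, Eur. Phys. J. Plus {\bf 127}, 8 (2012); arXiv:quant-ph/0609132.
\bibitem{ZZ} S. Zelditch and M. Zworski, Commun. Math. Phys. {\bf 175}, 673 (1996).
\bibitem{Ray} Lord Rayleigh, Phil. Mag. {\bf 43}, 259 (1897).
\bibitem{Bas} M. J. Bastiaans, J. Opt. Soc. Am. A {\bf 1}, 711 (1984).
\bibitem{Lions} J.-L. Lions, SIAM Rev. {\bf 30}, 1 (1988).
\bibitem{CK} D. Colton and R. Kress, {\em Inverse Acoustic and Electromagnetic Scattering Theory} (Springer), Chaps. 2, 3 and 5.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order} (Springer), Chap. 8.
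\bibitem{Hor} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I} (Springer).
\bibitem{Hel} E. J. Heller, Phys. Rev. A {\bf 35}, 1360 (1987).
\bibitem{Rel} F. Rellich, Math. Z. {\bf 46}, 635 (1940).
\bibitem{BH} A. H. Barnett and A. Hassell, SIAM J. Numer. Anal. {\bf 49}, 1046 (2011); arXiv:1006.3592.
\bibitem{SZ} C. D. Sogge and S. Zelditch, Duke Math. J. {\bf 114}, 387 (2002).
\bibitem{CGT} Y. Canzani, J. Galkowski and J. A. Toth, Commun. Math. Phys. {\bf 360}, 619 (2018).
\bibitem{DZ} S. Dyatlov and M. Zworski, Nonlinearity {\bf 26}, 35 (2013); arXiv:1204.0284.
\bibitem{CM} N. Chernov and R. Markarian, {\em Chaotic Billiards} (American Mathematical Society, 2006).
\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie, Ann. of Math. {\bf 124}, 293 (1986).
\bibitem{OH} P. W. O'Connor and E. J. Heller, Phys. Rev. Lett. {\bf 61}, 2288 (1988).
\end{thebibliography}

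\end{document}
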